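\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\ff}{\mathbf f}
\newcommand{\mm}{\mathbf m}
\newcommand{\cc}{\mathbf c}
\newcommand{\rr}{\mathbf r}
\newcommand{\JJ}{\mathbf J}
\newcommand{\MM}{\mathbf M}
\newcommand{\PP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\GG}{\mathbf G}
\newcommand{\St}{\mathbb A}
\newcommand{\Hs}{\mathbf H_\sigma}
\newcommand{\Vs}{\mathbf V_\sigma}
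\newcommand{\Ws}{\mathbf W_\sigma}
\newcommand{\pphi}{\boldsymbol\varphi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\Psip}{\Psi_{,\pphi}}
\newcommand{\PsiA}{\Psi^1_{,\pphi}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Short proofs for incompressible multi-phase flows]{Short Proofs of Existence, Regularity and Stabilization for a Diffuse Interface Model for Multi-Phase Flows with Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multi-phase flow, Cahn--Hilliard system, Galerkin method, relative energy, convergence to equilibrium}
\subjclass[2020]{35B40, 35B65, 35Q35, 76D03}

\begin{abstract}
Abels, Garcke and Poiatti showed that the Navier--Stokes/Cahn--Hilliard system for $N$ fluids with different densities and a singular free energy has global weak solutions. For constant mobility they also constructed strong solutions and showed that weak solutions regularize, separate from the pure phases and converge to an equilibrium. We give short, self-contained proofs of these results. Weak solutions are obtained as the limit of a single sequence of ordinary differential equations. Everything else is proved for an arbitrary weak solution, the main step being a relative energy estimate between two time slices of that solution.
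\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a diffuse interface model for a mixture of $N\ge2$ viscous incompressible fluids with specific densities $\widetilde{\boldsymbol\rho}=(\widetilde\rho_1,\dots,\widetilde\rho_N)^T\in(0,\infty)^N$. The model goes back to Dong \cite{Dong}. In the form analyzed by Abels, Garcke and Poiatti \cite{AGP} it reads
\begin{align}
\rho\partial_t\vv+((\rho\vv+\JJ_\rho)\cdot\nabla)\vv-\Div(2\nu(\pphi)D\vv)+\nabla p&=-\Div(\nabla\pphi^T\nabla\pphi),\qquad\Div\vv=0,\label{NS}\\
\partial_t\pphi+(\nabla\pphi)\vv=\Div(\MM(\pphi)\nabla\ww),\qquad\ww&=-\Delta\pphi+\PP\Psip(\pphi)\label{CH}
\end{align}
in $\Omega\times(0,\infty)$, with the boundary and initial conditions
\begin{equation}\label{BC}
\vv=\mathbf0,\quad\partial_{\mathbf n}\pphi=\partial_{\mathbf n}\ww=\mathbf0\quad\text{on }\partial\Omega\times(0,\infty),\qquad(\vv,\pphi)|_{t=0}=(\vv_0,\pphi_0).
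\end{equation}
The unknowns are the velocity $\vv$, with symmetric gradient $D\vv$, the pressure $p$, the volume fractions $\pphi=(\varphi_1,\dots,\varphi_N)^T$, which sum to one, and the chemical potentials $\ww$. The density is $\rho=\widetilde{\boldsymbol\rho}\cdot\pphi$ and the diffusive mass flux is $\JJ_\rho=-\nabla\ww^T\MM(\pphi)\widetilde{\boldsymbol\rho}$. The free energy density $\Psi$ has a gradient $\Psip$ which blows up when a component vanishes, and $\PP$ is the orthogonal projection along $(1,\dots,1)^T$.

For $N=2$ this is the model of \cite{AGG}. Its weak solutions were constructed in \cite{ADG} by an implicit time discretization, each step being solved by the Leray--Schauder principle and the theory of a singular elliptic problem. The same method is used in \cite{AGP} and in recent work such as \cite{Stange}. A Galerkin method with a smoothed potential loses the positivity of $\rho$, and repairing this costs further levels of approximation \cite{Frigeri}. The regularity of weak solutions was established by Abels, Garcke and Giorgini \cite{AGGio}. They treat the Cahn--Hilliard equation by a viscous regularization with smoothed drift and data, and derive separation from the structure of the $\omega$-limit set. For the velocity they combine a weak-strong uniqueness theorem for separated solutions with the local existence theorem of \cite{Gio}. Related regularizations are used for variable mobilities in \cite{GOW}. Grasselli and Poiatti \cite{GP} obtain convergence to equilibrium for $N=2$ without regularity, even for variable mobility, by a De Giorgi iteration on a set of good times. Their argument gives neither regularity nor separation at all large times.

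For general $N$, the paper \cite{AGP} follows the plan of \cite{ADG,AGGio}. It obtains regularity from higher-order estimates for a time-discrete system with an additional Voigt term. Our aim is to prove its main theorems by more elementary means. There are four simplifications.
\begin{enumerate}
\item We make the potential \emph{more} singular instead of smoothing it, and use many more modes for $\pphi$ than for $\vv$. A plain Galerkin scheme then keeps $\rho$ positive and converges in one limit. No fixed point argument and no existence theory for singular elliptic problems are needed.
\item We compare $\pphi(t)$ with $\pphi(s)$ by the relative energy and integrate against an exponential weight. This gives the regularity of $(\pphi,\ww)$ directly, with no approximate problem and no appeal to uniqueness.
\item We freeze $(\pphi,\ww)$ in the momentum equation. Strong solvability and eventual regularity then follow from one differential inequality. Neither separation nor weak-strong uniqueness for the coupled system is used.
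\item Separation holds at one time in each unit interval, and $\pphi$ hardly moves on late unit intervals. This replaces the study of the $\omega$-limit set.
\end{enumerate}

Several ingredients are borrowed. The positivity argument in (1) is familiar from thin film equations \cite{BF}, and our discrete momentum equation is a version of the skew-symmetric form used in numerical schemes such as \cite{GK}. The compactness argument for the velocity is that of \cite{Lions,ADG}. The formal estimate behind (2) is due to \cite{AGGio}, with a discrete version in \cite{AGP}; our contribution is its derivation for weak solutions. Frozen coefficients were used for matched densities in \cite{Abels} and in two dimensions in \cite{AGGio,GOW}. We combine them with Serrin's uniqueness argument \cite{Serrin} and treat the variable viscosity as in \cite{GMT}. Convergence to equilibrium is proved by Simon's method \cite{Simon,Jendoubi}, which was applied to logarithmic potentials in \cite{AW}. All these arguments are carried out below, and only textbook results are quoted.

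Sections~\ref{sec:frame} and~\ref{sec:prelim} contain the assumptions, an elliptic estimate and the notions of solution. The theorems are stated in Section~\ref{sec:main}. The Galerkin scheme is set up in Section~\ref{sec:gal}, and its limit is taken in Section~\ref{sec:weak}. Sections~\ref{sec:CH}, \ref{sec:strong} and~\ref{sec:long} treat the convective Cahn--Hilliard system, strong solutions and the longtime behavior, respectively.

\section{The mathematical framework}\label{sec:frame}

Throughout, $\Omega\subset\R^n$, $n=2,3$, is a bounded domain of class $C^3$. We use $L^q$, $W^{k,q}$, $H^k$ for spaces of scalar, vector or matrix functions on $\Omega$. We write $\|\mathbf g\|_q^q=\sum_i\int_\Omega|g_i|^q$, $\|\cdot\|=\|\cdot\|_2$, $(\cdot,\cdot)$ for the $L^2$ product, $\langle\cdot,\cdot\rangle$ for the duality with $H^1$, and $\overline{\mathbf g}$ for the mean value. Also, $H^2_{\mathbf n}=\{\mathbf g\in H^2:\partial_{\mathbf n}\mathbf g=\mathbf0\}$, $(\nabla\mathbf g)_{il}=\partial_lg_i$ and $(\mathbf a\otimes\mathbf b)_{il}=a_ib_l$. In all statements the exponent $q$ is arbitrary in $[2,\infty)$ if $n=2$ and in $[2,6]$ if $n=3$.

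With $\mathbf e=(1,\dots,1)^T$, let
\[
\GG=\{\cc\in[0,1]^N:\cc\cdot\mathbf e=1\},\qquad\GG^\circ=\GG\cap(0,1)^N,\qquad T\Sigma=\mathbf e^\perp=\PP\R^N.
\]
We set $\widetilde{\mathbf V}_0=H^1(\Omega;T\Sigma)$, $\mathbf H_0=\{\mathbf g\in L^2(\Omega;T\Sigma):\overline{\mathbf g}=\mathbf0\}$ and $\mathbf V_0=\mathbf H_0\cap H^1$. The closures of the solenoidal test fields $C^\infty_{0,\sigma}(\Omega)$ in $L^2$ and $H^1$ are $\Hs$ and $\Vs$. The Leray projector is $\mathbb P$, and the Stokes operator $\St=-\mathbb P\Delta$ has domain $\Ws=\Vs\cap H^2$. Let $\mathbf U_j$ be the span of its first $j$ eigenfunctions and $\mathbb P_j$ the orthogonal projector onto $\mathbf U_j$. Then $\mathbb P_j\to I$ strongly on $\Hs$, $\Vs$ and $\Ws$.

The free energy density is
\[
\Psi(\cc)=\Psi^1(\cc)-\tfrac12\cc\cdot\bA\cc,\qquad\Psi^1(\cc)=\sum_{i=1}^N\psi(c_i),
\]
with a symmetric matrix $\bA$. The model case is $\psi(s)=s\ln s$. The assumptions are those of \cite{AGP}:
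\begin{itemize}
\item[(\textbf{E0})] $\psi\in C([0,1])\cap C^2((0,1])$ and $\inf\psi''>0$.
\item[(\textbf{E1})] $\psi'(s)\to-\infty$ as $s\to0^+$.
\item[(\textbf{E2})] $\psi$ is real analytic in $(0,1)$.
\item[(\textbf{M0})] $\MM\in C^1(\R^N;\R^{N\times N})$ is bounded and symmetric, $\MM\mathbf e=\mathbf0$, and $\bxi\cdot\MM\bxi\ge C_0|\bxi|^2$ on $T\Sigma$ with $C_0>0$.
\item[(\textbf{M1})] $\nu\in W^{1,\infty}(\R^N)$ and $\nu\ge\nu_*>0$.
\end{itemize}
All of them except (\textbf{E2}) are standing assumptions. The initial data always satisfy
\begin{equation}\label{data}
\vv_0\in\Hs,\qquad\pphi_0\in H^1(\Omega;\GG),\qquad\mm:=\overline{\pphi_0}\in\GG^\circ.
\end{equation}
Positive constants $c,C$ may depend on $\Omega$, $q$, $\mm$ and the coefficients of the system. Note that $\min_i\widetilde\rho_i\le\rho\le\max_i\widetilde\rho_i$ whenever $\pphi\in\GG$. We abbreviate the total mass flux and the capillary force by
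\[
\JJ=\rho\vv+\JJ_\rho=(\pphi\otimes\vv-\MM(\pphi)\nabla\ww)^T\widetilde{\boldsymbol\rho},\qquad\ff=-\nabla\ww^T\pphi,
\]
and often write $\nu$ and $\MM$ for $\nu(\pphi)$ and $\MM(\pphi)$.

\section{Preliminaries}\label{sec:prelim}

We call $(\pphi,\ww)\in H^2_{\mathbf n}\times\widetilde{\mathbf V}_0$ an \emph{admissible pair} if $\overline\pphi=\mm$ and, almost everywhere, $\pphi\in\GG^\circ$ and $\ww=-\Delta\pphi+\PP\Psip(\pphi)$. The following estimates are known, and the test functions in the proof are the usual ones, cf.\ \cite{GGPS,AGP}.

\begin{lemma}\label{lem:ell}
Every admissible pair satisfies
\begin{align}
\|\ww\|_{H^1}+\|\pphi\|_{W^{2,q}}+\|\PsiA(\pphi)\|_q&\le C(1+\|\nabla\ww\|),\label{ell}\\
\|\PsiA(\pphi)\|_\infty&\le C(1+\|\ww\|_\infty).\label{ellinf}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathbf h=\ww+\PP\bA\pphi$ and $\bxi=\mathbf h+\Delta\pphi=\PP\PsiA(\pphi)$. Let $\cc\in\mm+T\Sigma$ with $|\cc-\mm|\le\frac12\min_im_i$. Convexity gives $(\bxi,\cc-\pphi)\le C$, and so
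\begin{equation}\label{mean}
|\Omega|\,\overline\bxi\cdot(\cc-\mm)=(\bxi,\cc-\pphi)+(\mathbf h-\overline\ww,\pphi-\mm)-\|\nabla\pphi\|^2\le C(1+\|\nabla\ww\|).
\end{equation}
This bounds $\overline\bxi\in T\Sigma$, hence $\overline\ww=\overline\bxi-\PP\bA\mm$, hence $\|\ww\|_{H^1}$.

Put $y_i=\psi'(1/N)-\psi'(\varphi_i)$, $z_i=y_i^+$ and $\tau_i=\min(z_i,R)^{r-1}$, where $R>0$ and $2\le r<\infty$. At each point some $\varphi_i$ is at least $1/N$, and then $z_i=\tau_i=0$. Chebyshev's sum inequality for the other $N-1$ indices gives $\sum_iz_i\sum_i\tau_i\le(N-1)\sum_iz_i\tau_i$. Since $-\xi_i=y_i-\frac1N\sum_ly_l$, we get
\[
-\bxi\cdot\boldsymbol\tau\ge\sum_iz_i\tau_i-\frac1N\sum_iz_i\sum_i\tau_i\ge\frac1N\sum_i\min(z_i,R)^r.
\]
Each $\tau_i$ is a nonincreasing Lipschitz function of $\varphi_i$. Therefore
\[
-(\bxi,\boldsymbol\tau)=(\nabla\pphi,\nabla\boldsymbol\tau)-(\mathbf h,\boldsymbol\tau)\le\|\mathbf h\|_r\|\min(\zz,R)\|_r^{r-1}.
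\]
Letting $R\to\infty$ we find $\|\zz\|_r\le N\|\mathbf h\|_r$, and letting $r\to\infty$ we find the same for $r=\infty$. As $|\psi'(\varphi_i)|\le z_i+C$, the lemma follows from $H^1\hookrightarrow L^q$ and the $W^{2,q}$ estimate for the Neumann problem.
\end{proof}

The energies are
\[
F(\pphi)=\int_\Omega\tfrac12|\nabla\pphi|^2+\Psi^1(\pphi),\qquad E(\pphi)=F(\pphi)-\tfrac12(\bA\pphi,\pphi),\qquad E_{tot}=\tfrac12(\rho\vv,\vv)+E(\pphi).
\]

\begin{definition}[Weak solution]\label{def:weak}
Given $\vv\in L^2(0,\infty;\Vs)$, a weak solution of \eqref{CH} is a pair with
\begin{gather*}
\pphi\in BC_w([0,\infty);H^1),\qquad\partial_t\pphi\in L^2(0,\infty;(H^1)'),\\
\ww\in L^2_{uloc}([0,\infty);\widetilde{\mathbf V}_0),\qquad\nabla\ww\in L^2(0,\infty;L^2),
\end{gather*}
such that $\pphi(0)=\pphi_0$ and, for almost every $t$, the pair $(\pphi(t),\ww(t))$ is admissible and
\begin{equation}\label{wCH}
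\langle\partial_t\pphi,\bze\rangle=(\pphi\otimes\vv-\MM\nabla\ww,\nabla\bze)\qquad\forall\bze\in H^1.
\end{equation}
The triple $(\vv,\pphi,\ww)$ is a weak solution of \eqref{NS}--\eqref{BC} if moreover $\vv\in BC_w([0,\infty);\Hs)$, $\vv(0)=\vv_0$,
\begin{equation}\label{wNS}
\ddt(\rho\vv,\zz)-(\vv\otimes\JJ,\nabla\zz)+(2\nu D\vv,D\zz)=(\ff,\zz)\quad\text{in }\mathcal D'(0,\infty)\qquad\forall\zz\in C^\infty_{0,\sigma}(\Omega),
\end{equation}
and, for $s=0$ and almost every $s>0$,
\begin{equation}\label{EI}
E_{tot}(t)+\int_s^t(2\nu D\vv,D\vv)+(\MM\nabla\ww,\nabla\ww)\le E_{tot}(s)\qquad\forall t\ge s.
\end{equation}
\end{definition}

Here $BC_w$ means bounded and weakly continuous, and $uloc$ means that the norms over unit time intervals are uniformly bounded. By \eqref{ell}, a weak solution has $\pphi\in L^2_{uloc}([0,\infty);W^{2,q})$ and $\PsiA(\pphi)\in L^2_{uloc}([0,\infty);L^q)$. Also $(\ff,\zz)=(\nabla\pphi^T\ww,\zz)$ for $\zz\in\Vs$. Thus this is the notion of \cite[Definition 3.4]{AGP}.

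\begin{definition}[Strong solution]
Let $I$ be a closed interval. The pair $(\pphi,\ww)$ is \emph{regular on $I$} if \eqref{CH} and its boundary conditions hold almost everywhere, $\pphi\in\GG^\circ$ almost everywhere, and
\begin{gather*}
\pphi\in BUC(I;H^1)\cap L^\infty(I;W^{2,q})\cap H^1_{uloc}(I;H^1),\\
\PsiA(\pphi)\in L^\infty(I;L^q),\qquad\ww\in L^\infty(I;\widetilde{\mathbf V}_0)\cap L^2_{uloc}(I;H^3).
\end{gather*}
For $I=[0,T]$ or $[0,\infty)$, we call $(\vv,\pphi,\ww,p)$ a strong solution on $I$ if in addition
\[
\vv\in L^\infty(I;\Vs)\cap L^2_{uloc}(I;\Ws)\cap H^1_{uloc}(I;\Hs),\qquad p\in L^2_{uloc}(I;H^1),
\]
\eqref{NS}--\eqref{BC} hold almost everywhere, and \eqref{EI} is an equality for all $s\le t$ in $I$.
\end{definition}

\begin{lemma}\label{lem:chain}
For a weak solution of \eqref{CH}, the functions $F(\pphi(\cdot))$ and $E(\pphi(\cdot))$ are absolutely continuous on each $[0,T]$, and
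\begin{equation}\label{chain}
\ddt F(\pphi)=\langle\partial_t\pphi,\ww+\bA\pphi\rangle,\qquad\ddt E(\pphi)+(\MM\nabla\ww,\nabla\ww)=-(\ff,\vv).
\end{equation}
Consequently \eqref{EI} is equivalent to
\begin{equation}\label{KI}
\tfrac12(\rho\vv,\vv)\Big|_s^t+\int_s^t(2\nu D\vv,D\vv)\le\int_s^t(\ff,\vv)\qquad\forall t\ge s.
\end{equation}
\end{lemma}

\begin{proof}
Consider $\uu\mapsto F(\mm+\uu)$ on the Hilbert space $\mathbf V_0'$, with value $+\infty$ unless $\uu\in\mathbf V_0$ and $\mm+\uu\in\GG$. It is convex. It is lower semicontinuous because its sublevel sets are weakly compact in $\mathbf V_0$. At an admissible pair, convexity of $\Psi^1$ shows that the projection of $\ww+\bA\pphi$ onto $\mathbf H_0$, which lies in $\mathbf V_0=(\mathbf V_0')'$, is a subgradient. Lemma~\ref{brezis} gives the first identity. For the second, subtract $\ddt\frac12(\bA\pphi,\pphi)=\langle\partial_t\pphi,\bA\pphi\rangle$ and use \eqref{wCH}.
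\end{proof}

\section{Main results}\label{sec:main}

The following statements correspond to Theorems 4.1, 4.2, 4.5 and 4.7 of \cite{AGP}.

\begin{theorem}[Existence of a weak solution]\label{thm:weak}
For all data \eqref{data}, problem \eqref{NS}--\eqref{BC} has a weak solution on $[0,\infty)$.
\end{theorem}

\begin{theorem}[Existence of a strong solution]\label{thm:strong}
Let $\MM$ be constant, let $\vv_0\in\Vs$, and let $(\pphi_0,\ww_0)$ be an admissible pair. Then every weak solution with these data is, with a suitable pressure, a strong solution on $[0,\infty)$ if $n=2$ and on $[0,T]$ if $n=3$. The time $T>0$ depends on the data only through $\mm$ and bounds for $\|\nabla\vv_0\|$, $\|\nabla\pphi_0\|$ and $\|\nabla\ww_0\|$.
\end{theorem}

\begin{theorem}[Convective Cahn--Hilliard system]\label{thm:CH}
Let $\MM$ be constant, let $\vv\in L^2(0,\infty;\Vs)$, and let $(\pphi_0,\ww_0)$ be an admissible pair. Then \eqref{CH} has exactly one weak solution. It is regular on $[0,\infty)$ and, with $\mathcal V=\int_0^\infty\|\nabla\vv\|^2$,
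\begin{equation}\label{main}
\operatorname*{ess\,sup}_{t\ge0}\|\nabla\ww\|^2+\int_0^\infty\|\partial_t\pphi\|_{H^1}^2+\|\nabla\ww\|_{H^2}^2\le Ce^{C\mathcal V}\Big(\|\nabla\ww_0\|^2+\int_0^\infty\|\nabla\ww\|^2+\mathcal V\Big).
\end{equation}
If all $\varphi_i\ge\delta>0$, then $\pphi\in L^\infty(0,\infty;H^3)$. If in addition $\partial\Omega\in C^4$ and $\psi\in C^3((0,1))$, then $\pphi\in L^2_{uloc}([0,\infty);H^4)$.
\end{theorem}

\begin{theorem}[Regularity and asymptotic behavior of weak solutions]\label{thm:long}
Let $\MM$ be constant. Every weak solution of \eqref{NS}--\eqref{BC} has the following properties.
\begin{enumerate}
\item The pair $(\pphi,\ww)$ is regular on $[\tau,\infty)$ for every $\tau>0$.
\item There are $t^*>0$ and $\delta\in(0,\frac1N)$ such that $\varphi_i\ge\delta$ on $\overline\Omega\times[t^*,\infty)$ for all $i$.
\item There is $t_R>0$ such that $\vv\in L^\infty(t_R,\infty;\Vs)\cap L^2(t_R,\infty;\Ws)\cap H^1(t_R,\infty;\Hs)$.
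\item If \textup{(\textbf{E2})} holds, then $(\vv(t),\pphi(t))\to(\mathbf0,\pphi_\infty)$ in $\Hs\times H^2$ as $t\to\infty$, where $\pphi_\infty\in H^2_{\mathbf n}$ has values in $\GG^\circ$ and
\begin{equation}\label{stat}
-\Delta\pphi_\infty+\PP\Psip(\pphi_\infty)=\overline{\PP\Psip(\pphi_\infty)},\qquad\overline{\pphi_\infty}=\mm.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{AGP} the last two theorems assume a $C^4$ boundary, the drift is also bounded in $\Hs$, and the convergence of $\pphi$ is in $H^{2r}$ with $r<1$.

We add a hypothesis in one place. The final $H^4$ assertion of Theorem~\ref{thm:CH} is stated in \cite{AGP} without $\psi\in C^3$, but some such condition is necessary. Indeed, let $N=2$ and $g(s)=\psi'(s)-\psi'(1-s)$. If $\pphi(t)\in H^4$ and $\ww(t)\in H^2$, then $g(\varphi_1(t))\in H^2$. Unless $\varphi_1(t)$ is constant, it is a $C^2$ coordinate near some point, so $g\in H^2$ on some interval. However, (\textbf{E0}) allows $g'$ to be nowhere differentiable. The added condition follows from (\textbf{E2}), and the $H^4$ assertion is not used below.
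\end{remark}

\section{Galerkin scheme}\label{sec:gal}

Let $S_k\subset C^1(\overline\Omega)$ be the span of the first $k$ eigenfunctions of the Neumann Laplacian, including the constants. The $L^2$ projector $\Pi_k$ onto $S_k$ acts componentwise. It is a contraction on $H^1$ and tends strongly to the identity on $H^1$ and on $H^2_{\mathbf n}\hookrightarrow C(\overline\Omega)$. The set
\[
\mathcal O_k=\{\bet\in S_k^N:\bet(\overline\Omega)\subset\GG^\circ\}
\]
is open in the affine space $\{\bet\in S_k^N:\bet\cdot\mathbf e=1\}$. If $\bet\in L^2(\Omega;\GG)$ and $0<\epsilon<1$, then
\[
\Pi_k\big((1-\epsilon)e^{\epsilon\Delta}\bet+\epsilon\mm\big)\in\mathcal O_k\qquad\text{for large }k,
\]
because the Neumann heat semigroup preserves positivity and constants. Thus $\bigcup_k\mathcal O_k$ is dense in $L^2(\Omega;\GG)$. The same formula provides $\pphi_0^j\in\bigcup_k\mathcal O_k$ with mean $\mm$, with $\|\nabla\pphi_0^j\|\le\|\nabla\pphi_0\|$, and with $\pphi_0^j\to\pphi_0$ in $L^2$.

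Products of elements of $\mathbf U_j$ span a finite-dimensional subspace of $H^1$. We can therefore choose $k=k(j)\ge j$ such that $\pphi_0^j\in\mathcal O_k$ and
\begin{equation}\label{prod}
\|\nabla(I-\Pi_k)(\uu\cdot\zz)\|\le j^{-1}\|\uu\|\,\|\zz\|\qquad\forall\uu,\zz\in\mathbf U_j.
\end{equation}
Next choose $\varepsilon_j\in(0,1/j]$ with $\varepsilon_j\sum_i\int_\Omega(\varphi^j_{0,i})^{-4}\le1$, and set
\[
\Psi^1_j(\cc)=\Psi^1(\cc)+\varepsilon_j\sum_ic_i^{-4}.
\]
Let $E_j$ be the energy $E$ with $\Psi^1_j$ in place of $\Psi^1$. We look for $(\vv,\pphi)(t)\in\mathbf U_j\times\mathcal O_k$, starting from $(\mathbb P_j\vv_0,\pphi_0^j)$, such that
\begin{gather}
(\partial_t\pphi,\bze)=(\pphi\otimes\vv-\MM\nabla\ww,\nabla\bze),\qquad\ww=-\Delta\pphi+\Pi_k\PP\Psi^1_{j,\pphi}(\pphi)-\PP\bA\pphi,\label{gCH}\\
\ddt(\rho\vv,\zz)-(\vv\otimes\JJ,\nabla\zz)+(2\nu D\vv,D\zz)=(\ff,\zz)-\tfrac12\big(\JJ,\nabla(I-\Pi_k)(\vv\cdot\zz)\big)\label{gNS}
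\end{gather}
for all $\bze\in S_k^N$ and $\zz\in\mathbf U_j$. The last term compensates for the fact that the mass balance holds only after projection.

\begin{proposition}\label{prop:gal}
The scheme has a solution on $[0,\infty)$. It satisfies \eqref{KI} with equality for all $s\ge0$, and
\begin{gather}
\sup_{t\ge0}\big(\|\vv\|^2+\|\pphi\|_{H^1}^2\big)+\int_0^\infty\|\nabla\vv\|^2+\|\nabla\ww\|^2+\|\partial_t\pphi\|_{(H^1)'}^2\le C,\label{g1}\\
\|\ww\|_{H^1}+\|\pphi\|_{H^2}\le C(1+\|\nabla\ww\|),\label{g2}
\end{gather}
where $C$ depends on the data but not on $j$. Moreover, $\bxi=\ww+\Delta\pphi+\PP\bA\pphi$ satisfies
\begin{equation}\label{g3}
(\bxi,\bet-\pphi)\le\int_\Omega\Psi^1_j(\bet)-\Psi^1(\pphi)\qquad\forall\bet\in\mathcal O_k.
\end{equation}
\end{proposition}

\begin{proof}
Taking $\bze=g\mathbf e$ with $g\in S_k$, and then $\bze$ constant, we see that \eqref{gCH} prescribes a value $\partial_t\pphi\in\mathbf H_0$. The form $(\rho\,\cdot,\cdot)$ is positive definite on $\mathbf U_j$. So the scheme is an ordinary differential equation with a locally Lipschitz right-hand side on $\mathbf U_j\times\mathcal O_k$, and it conserves $\overline\pphi=\mm$.

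The choice $\bze=\widetilde{\boldsymbol\rho}\,\Pi_k|\vv|^2$ gives $(\partial_t\rho,|\vv|^2)=(\JJ,\nabla\Pi_k|\vv|^2)$. Hence
\[
(\partial_t(\rho\vv),\vv)-(\vv\otimes\JJ,\nabla\vv)=\ddt\tfrac12(\rho\vv,\vv)-\tfrac12\big(\JJ,\nabla(I-\Pi_k)|\vv|^2\big),
\]
and testing \eqref{gNS} with $\vv$ gives equality in \eqref{KI}. The choice $\bze=\ww$ gives
\begin{equation}\label{gE}
\ddt E_j(\pphi)+(\MM\nabla\ww,\nabla\ww)=-(\ff,\vv).
\end{equation}
Adding the two identities yields \eqref{g1}, where $\partial_t\pphi$ is estimated from \eqref{gCH}. It also yields $\varepsilon_j\int_\Omega\varphi_i^{-4}\le C$.

The elements of the bounded finite-dimensional set $\mathcal O_k$ have a common Lipschitz constant $L$. If $\varphi_i(x,t)=\delta$, then $\varphi_i(t)\le(1+L)\delta$ on $\Omega\cap B_\delta(x)$, so that $\int_\Omega\varphi_i^{-4}\ge c(1+L)^{-4}\delta^{n-4}$. As $n<4$, this bounds $\delta$ from below for fixed $j$. The solution thus stays in a compact subset of $\mathbf U_j\times\mathcal O_k$ and is global.

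Since $\bxi=\Pi_k\PP\Psi^1_{j,\pphi}(\pphi)$, inequality \eqref{g3} follows from the convexity of $\Psi^1_j\ge\Psi^1$. For constant $\bet$ it shows that \eqref{mean} remains valid, which bounds $\|\ww\|_{H^1}$. Finally, $(\bxi,-\Delta\pphi)=(\nabla\Psi^1_{j,\pphi}(\pphi),\nabla\pphi)\ge0$, whence $\|\Delta\pphi\|\le\|\ww+\PP\bA\pphi\|$. This proves \eqref{g2}.
\end{proof}

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

Denote the Galerkin solutions by $(\vv_j,\pphi_j,\ww_j)$. Along a subsequence they converge to a triple $(\vv,\pphi,\ww)$, weakly or weakly-$*$ in the spaces given by \eqref{g1} and \eqref{g2}. The limit satisfies \eqref{g1}. By the Aubin--Lions--Simon lemma we may assume that $\pphi_j\to\pphi$ in $C([0,T];L^2)$ for all $T$, and almost everywhere. In particular $\pphi\in BC_w([0,\infty);H^1)$, $\pphi\in\GG$, $\overline\pphi=\mm$ and $\pphi(0)=\pphi_0$. Continuous functions of $\pphi_j$ converge boundedly almost everywhere. Therefore \eqref{wCH} holds, and $\JJ_j$, $\ff_j$, $\bxi_j$ converge weakly in $L^2(0,T;L^2)$ to $\JJ$, $\ff$ and $\bxi=\ww+\Delta\pphi+\PP\bA\pphi$.

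\subsection{The chemical potential}
Fix $\bet\in\bigcup_k\mathcal O_k$, integrate \eqref{g3} over an arbitrary bounded time interval, and let $j\to\infty$. Using a countable dense set of such $\bet$, we find for almost every $t$ that
\[
(\bxi,\bet-\pphi)\le\int_\Omega\Psi^1(\bet)-\Psi^1(\pphi)\qquad\forall\bet\in L^2(\Omega;\GG).
\]
Take $\bet$ equal to a rational point of $\GG$ on an arbitrary measurable set and equal to $\pphi(t)$ elsewhere. It follows that, almost everywhere, $\pphi(x,t)$ minimizes $\cc\mapsto\Psi^1(\cc)-\bxi(x,t)\cdot\cc$ over $\GG$. At a point of $\GG\setminus\GG^\circ$ the derivative of this function in the direction of $\mathbf e/N$ is $-\infty$, by (\textbf{E1}). Hence $\pphi\in\GG^\circ$ and $\bxi=\PP\PsiA(\pphi)$. So $(\pphi(t),\ww(t))$ is admissible for almost every $t$. In view of \eqref{ell}, $(\pphi,\ww)$ is a weak solution of \eqref{CH}.

\subsection{The velocity}
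Fix $\zz\in\mathbf U_l$ and let $j\ge l$. We have $|(\vv_j\otimes\JJ_j,\nabla\zz)|\le\|\vv_j\|_3\|\JJ_j\|\|\nabla\zz\|_6$, and $\vv_j$ is bounded in $L^4(0,T;L^3)$. By \eqref{prod}, the last term of \eqref{gNS} tends to zero in $L^2(0,T)$. Thus $\ddt(\rho_j\vv_j,\zz)$ is bounded in $L^{4/3}(0,T)$. By the Arzel\`a--Ascoli theorem and the compactness of $\Hs\hookrightarrow\Vs'$, a subsequence of $\mathbb P(\rho_j\vv_j)$ converges in $C([0,T];\Vs')$ for all $T$. Its limit $\boldsymbol\mu$ equals $\mathbb P(\rho\vv)$ almost everywhere. Since $\vv_j\rightharpoonup\vv$ in $L^2(0,T;\Vs)$, we obtain
\[
\int_0^T\big(\rho_j(\vv_j-\vv),\vv_j-\vv\big)=\int_0^T\big(\mathbb P(\rho_j\vv_j),\vv_j-\vv\big)-\int_0^T(\rho_j\vv,\vv_j-\vv)\longrightarrow0.
\]
So $\vv_j\to\vv$ in $L^2(0,T;L^2)$, and by interpolation in $L^2(0,T;L^3)$. We can now pass to the limit in \eqref{gNS}. This gives \eqref{wNS} for $\zz\in\bigcup_l\mathbf U_l$, and by density for $\zz\in\Ws$.

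For every $t$, any weak cluster point $\uu$ of $\vv_j(t)$ in $\Hs$ solves $\mathbb P(\rho(t)\uu)=\boldsymbol\mu(t)$. This equation has at most one solution, because $\rho>0$. After changing $\vv$ on a null set we thus have $\vv_j(t)\rightharpoonup\vv(t)$ for all $t$, and in particular $\vv(0)=\vv_0$. The same argument, applied to $\vv(t_l)$ with $t_l\to t$, shows that $\vv$ is weakly continuous.

Finally, along a subsequence, $\vv_j(s)\to\vv(s)$ strongly for $s=0$ and almost every $s>0$. For these $s$, weak lower semicontinuity gives \eqref{KI}, and Lemma~\ref{lem:chain} gives \eqref{EI}.\qed

\section{Proof of Theorem \ref{thm:CH}}\label{sec:CH}

From now on $\MM$ is constant.

\subsection{Existence and uniqueness}
Solve \eqref{gCH} alone, in the sense of Carath\'eodory, with the given $\vv$. In \eqref{gE} use $|(\ff,\vv)|\le\frac12(\MM\nabla\ww,\nabla\ww)+C\|\vv\|^2$. The bounds on $(\pphi_j,\ww_j)$ and the passage to the limit are then the same as above, and we obtain a weak solution.

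Let $\uu$ be the difference of the concentrations of two weak solutions. Define $\mathcal N\uu\in\mathbf V_0$ by $(\MM\nabla\mathcal N\uu,\nabla\bze)=(\uu,\bze)$ for all $\bze\in\mathbf V_0$, and put $\|\uu\|_*^2=(\uu,\mathcal N\uu)$. Then $\|\uu\|^2\le C\|\uu\|_*\|\nabla\uu\|$. Testing with $\mathcal N\uu$ and using the monotonicity of $\psi'$ gives the standard estimate
\[
\tfrac12\ddt\|\uu\|_*^2+\|\nabla\uu\|^2\le(\bA\uu,\uu)+(\uu\otimes\vv,\nabla\mathcal N\uu)\le C(1+\|\nabla\vv\|)\|\uu\|_*\|\nabla\uu\|.
\]
By Gronwall's lemma, $\uu=\mathbf0$.

\subsection{Regularity}
The singular potential enters the convective term only through the following cancellation.

\begin{lemma}\label{lem:transport}
Let $(\pphi,\ww)$ and $(\pphi_*,\ww_*)$ be admissible pairs, $\uu=\pphi-\pphi_*$, and $\vv\in\Vs$. Then
\[
|((\nabla\pphi)\vv,\ww-\ww_*)|\le C\|\nabla\vv\|\,\|\nabla\uu\|\,(1+\|\nabla\ww\|+\|\nabla\ww_*\|).
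\]
\end{lemma}

\begin{proof}
The function $\mathbf g=(\nabla\pphi)\vv$ has values in $T\Sigma$, and by \eqref{ell}
\begin{equation}\label{drift}
\|\mathbf g\|_{H^1}\le C\|\nabla\vv\|\,\|\pphi\|_{W^{2,6}}\le C\|\nabla\vv\|(1+\|\nabla\ww\|).
\end{equation}
This takes care of $(\mathbf g,-\Delta\uu-\bA\uu)=(\nabla\mathbf g,\nabla\uu)-(\mathbf g,\bA\uu)$. Next, $\psi(\varphi_i)\in H^1$ with gradient $\psi'(\varphi_i)\nabla\varphi_i$, as one sees by letting $\delta\to0$ in $\psi(\max(\varphi_i,\delta))$. Since $\vv$ is solenoidal, $((\nabla\pphi)\vv,\PsiA(\pphi))=0$, and the same holds for $\pphi_*$. Therefore
\[
(\mathbf g,\PsiA(\pphi)-\PsiA(\pphi_*))=-((\nabla\uu)\vv,\PsiA(\pphi_*)).
\]
The right-hand side is bounded by $C\|\nabla\uu\|\|\vv\|_3\|\PsiA(\pphi_*)\|_6$, and \eqref{ell} applies again.
\end{proof}

Let $(\pphi,\ww)$ be a weak solution, set $\ww(0)=\ww_0$, and let
\[
d(t)=(\MM\nabla\ww(t),\nabla\ww(t)),
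\]
so that $d\in L^1(0,\infty)$. Call a time $s$ \emph{admissible} if $(\pphi(s),\ww(s))$ is an admissible pair. This is the case for $s=0$ and for almost every $s$.

\medskip\noindent\emph{Step 1: the relative energy.}
Fix an admissible $s$. For $t\ge s$ let $\uu(t)=\pphi(t)-\pphi(s)$, $\boldsymbol\omega(t)=\ww(t)-\ww(s)$ and
\[
B(t)=2\big[F(\pphi(t))-F(\pphi(s))-(\ww(s)+\bA\pphi(s),\uu(t))\big].
\]
Then $B(s)=0$, and $B\ge\|\nabla\uu\|^2$ by the convexity of $\Psi^1$. By \eqref{chain}, $B'=2\langle\partial_t\pphi,\boldsymbol\omega+\bA\uu\rangle$. We insert \eqref{wCH}, the identity
\[
2(\MM\nabla\ww,\nabla\boldsymbol\omega)=d(t)-d(s)+(\MM\nabla\boldsymbol\omega,\nabla\boldsymbol\omega),
\]
and Lemma~\ref{lem:transport}, in which we estimate $\|\nabla\ww(t)\|\le\|\nabla\ww(s)\|+\|\nabla\boldsymbol\omega\|$. The result is
\[
B'+d(t)-d(s)+C_0\|\nabla\boldsymbol\omega\|^2\le C\sqrt B\,\Big(\|\nabla\vv\|\big(1+\sqrt{d(s)}+\|\nabla\boldsymbol\omega\|\big)+\sqrt{d(t)}\Big).
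\]
By Young's inequality, for every $\lambda>0$,
\begin{equation}\label{rel}
B'+d(t)-d(s)\le\Big(a(t)+\frac\lambda2\Big)B+\frac{a(t)d(s)+b(t)}\lambda,
\end{equation}
where $a=C\|\nabla\vv\|^2$ and $b=C(\|\nabla\vv\|^2+d)$ depend neither on $s$ nor on $\lambda$. Put $\alpha=\int_0^\infty a$ and $\beta=\int_0^\infty b$.

\medskip\noindent\emph{Step 2: averaging in $t$.}
For $0\le g\in L^1(0,\infty)$ let $g_\lambda(s)=\lambda\int_s^\infty e^{-\lambda(t-s)}g(t)\,dt$. Then
\[
g_\lambda\le\lambda\|g\|_{L^1},\qquad\|g_\lambda\|_{L^1}\le\|g\|_{L^1},\qquad g_\lambda\to g\ \text{ in }L^1\text{ as }\lambda\to\infty.
\]
With the weight $K(t,s)=\exp\big(-\lambda(t-s)-\int_s^ta\big)$ define
\[
Y(s)=\lambda\int_s^\infty K(t,s)\,d(t)\,dt,\qquad Z(s)=\frac{\lambda^3}2\int_s^\infty K(t,s)\,\|\nabla(\pphi(t)-\pphi(s))\|^2\,dt.
\]
The function $Y$ is locally absolutely continuous on $[0,\infty)$, and
\begin{equation}\label{Yprime}
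Y'=aY+\lambda(Y-d).
\end{equation}
Inequality \eqref{rel} says that
\[
\partial_t(KB)+\frac\lambda2KB+K\big(d(t)-d(s)\big)\le\frac K\lambda\big(a(t)d(s)+b(t)\big).
\]
Integrate over $(s,T)$, drop the nonnegative boundary term, let $T\to\infty$ and multiply by $\lambda^2$. Since $\lambda\int_s^\infty K\,dt\le1$, we obtain at every admissible time
\begin{equation}\label{key}
Z+\lambda(Y-d)\le a_\lambda d+b_\lambda.
\end{equation}

\medskip\noindent\emph{Step 3: Gronwall's lemma.}
At $s=0$, \eqref{key} gives $Y(0)\le(1+\alpha)d(0)+\beta$. For general $s$, rewrite it as
\[
Z+(\lambda+a_\lambda)(Y-d)\le a_\lambda Y+b_\lambda
\]
and multiply by $\lambda/(\lambda+a_\lambda)\in[(1+\alpha)^{-1},1]$. With \eqref{Yprime} this yields
\[
Y'+\frac Z{1+\alpha}\le(a+a_\lambda)Y+b_\lambda\qquad\text{almost everywhere}.
\]
Hence, for all $s\ge0$ and $\lambda>0$,
\[
Y(s)+\frac1{1+\alpha}\int_0^sZ\le R:=e^{2\alpha}\big((1+\alpha)d(0)+2\beta\big).
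\]

Now use $K\ge e^{-\alpha}e^{-\lambda(t-s)}$ and let $\lambda\to\infty$. First, $d_\lambda\le e^\alpha R$, so $d\le e^\alpha R$ almost everywhere. Second, keeping only $t-s\in[1/\lambda,2/\lambda]$ in $Z$ and using Fubini's theorem, we find $h\in[1/\lambda,2/\lambda]$ with
\[
\int_0^\infty\Big\|\nabla\frac{\pphi(s+h)-\pphi(s)}h\Big\|^2ds\le Ce^\alpha(1+\alpha)R.
\]
Since $h\to0$ and $\overline\pphi$ is constant, $\int_0^\infty\|\partial_t\pphi\|_{H^1}^2$ obeys a bound of the same form.

Finally, \eqref{wCH} is the weak Neumann problem for $\MM\Delta\ww=\partial_t\pphi+(\nabla\pphi)\vv$, and $\MM$ is invertible on $T\Sigma$. Elliptic regularity and \eqref{drift} give
\[
\|\nabla\ww\|_{H^2}\le C\|\partial_t\pphi\|_{H^1}+C\|\nabla\vv\|(1+\|\nabla\ww\|).
\]
This proves \eqref{main}. Together with \eqref{ell}, it shows that $(\pphi,\ww)$ is regular on $[0,\infty)$.

If all $\varphi_i\ge\delta$, then $\Delta\pphi=\PP\Psip(\pphi)-\ww$ belongs to $L^\infty(0,\infty;H^1)$. If also $\psi\in C^3((0,1))$, it belongs to $L^2_{uloc}([0,\infty);H^2)$. The last two assertions follow by elliptic regularity.\qed

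\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

\subsection{The momentum equation with frozen coefficients}
Let $(\vv,\pphi,\ww)$ be a weak solution of \eqref{NS}--\eqref{BC}, and let $s_0$ be an admissible time. By Theorem~\ref{thm:CH}, applied from $s_0$ on, $(\pphi,\ww)$ is regular on $[s_0,\infty)$ and
\begin{equation}\label{gamma}
\nabla\pphi\in L^\infty(\Omega\times(s_0,\infty)),\qquad\gamma:=\|\partial_t\pphi\|_{H^1}^2+\|\nabla\ww\|_{H^2}^2\in L^1(s_0,\infty).
\end{equation}
On this interval $\partial_t\rho+\Div\JJ=0$ and $\|\JJ_\rho\|_\infty^2+\|\ff\|^2+\|\partial_t\nu\|_3^2\le C\gamma$. In this section constants may also depend on the bound for $\nabla\pphi$ in \eqref{gamma}.

Call $s\ge s_0$ a \emph{starting time} if $\vv(s)\in\Vs$ and \eqref{KI} holds. Almost every $s\ge s_0$ is a starting time. Let
\[
X(s,T)=L^2(s,T;\Ws)\cap H^1(s,T;\Hs)\hookrightarrow C([s,T];\Vs).
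\]

\begin{proposition}\label{prop:NS}
For each starting time $s$ there is $T^*\in(s,\infty]$ such that $\vv\in X(s,T)$ for all $T\in(s,T^*)$. On $(s,T^*)$, the function $y=(\nu D\vv,D\vv)$ satisfies
\begin{equation}\label{ode}
y'+c\big(\|\partial_t\vv\|^2+\|\St\vv\|^2\big)\le C(y+\gamma+\gamma y+y^3),
\end{equation}
with constants independent of $s$. If $n=2$, the term $y^3$ may be replaced by $\|\vv\|^2y^2$. If $T^*<\infty$, then $y$ is unbounded on $[s,T^*)$. Moreover,
\begin{equation}\label{life}
T^*-s>T_0:=c\,e^{-C\|\gamma\|_{L^1(s_0,\infty)}}\big(1+\|\nabla\vv(s)\|^2\big)^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Regard $\rho$, $\nu$, $\JJ_\rho$ and $\ff$ as given, and consider the problem
\begin{equation}\label{frozen}
\mathbb P\big(\rho\partial_t\uu-\Div(2\nu D\uu)-\mathbf g\big)=\mathbf0,\qquad\mathbf g=\ff-((\rho\uu+\JJ_\rho)\cdot\nabla)\uu,\qquad\uu(s)=\vv(s).
\end{equation}
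Its Galerkin approximation in $\mathbf U_j$ has $\mathbb P_j$ in place of $\mathbb P$ and the initial value $\mathbb P_j\vv(s)$.

\medskip\noindent\emph{Step 1: the estimate and local existence.}
Let $\uu$ be a Galerkin solution or a solution in $X(s,T)$. In this step $y=(\nu D\uu,D\uu)$, which is comparable to $\|\nabla\uu\|^2$. Testing with $\partial_t\uu$ gives
\begin{equation}\label{t1}
y'+(\rho\partial_t\uu,\partial_t\uu)=(\mathbf g,\partial_t\uu)+(\partial_t\nu,|D\uu|^2)\le\|\mathbf g\|\|\partial_t\uu\|+C\sqrt{\gamma y}\,\|\St\uu\|.
\end{equation}
For $\uu\in X(s,T)$, the formula $y'=-(\Div(2\nu D\uu),\partial_t\uu)+(\partial_t\nu,|D\uu|^2)$ used here follows from the one for $\mathbb P_j\uu$.

Write $\St\uu=-\Delta\uu+\nabla\pi$ with $\overline\pi=0$. The map $\uu\mapsto\pi$ is bounded from $\Ws$ to $H^1$, hence compact into $L^2$. So $\|\pi\|\le\epsilon\|\St\uu\|+C_\epsilon\|\uu\|$ for every $\epsilon>0$. Since
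\[
-(\Div(2\nu D\uu),\St\uu)=(\nu\St\uu,\St\uu)+(\pi\nabla\nu-2D\uu\nabla\nu,\St\uu)
\]
and $\nabla\nu$ is bounded, testing with $\St\uu$ gives $\|\St\uu\|^2\le C(\|\partial_t\uu\|^2+\|\mathbf g\|^2+y)$. We add a small multiple of this inequality to \eqref{t1} and obtain
\[
y'+c\big(\|\partial_t\uu\|^2+\|\St\uu\|^2\big)\le C\big(y+\gamma+\gamma y+\|(\uu\cdot\nabla)\uu\|^2\big).
\]
We have $\|(\uu\cdot\nabla)\uu\|^2\le C\|\uu\|_6^2\|\nabla\uu\|_3^2\le Cy^{3/2}\|\St\uu\|$. For $n=2$ we also have the bound $C\|\uu\|_4^2\|\nabla\uu\|_4^2\le C\|\uu\|\,y\,\|\St\uu\|$. Young's inequality gives both versions of \eqref{ode} for $\uu$.

In particular, $\widetilde y=(1+y)\exp(-C\int_s^t\gamma)$ satisfies $\widetilde y\,'\le Ce^{2C\|\gamma\|_{L^1}}\widetilde y^{\,3}$. The Galerkin solutions are therefore bounded in $X(s,s+T_0)$, with $T_0$ as in \eqref{life}. By the Aubin--Lions lemma, a subsequence converges to a solution $\uu\in X(s,s+T_0)$ of \eqref{frozen}.

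\medskip\noindent\emph{Step 2: $\uu=\vv$.}
Since $\vv\otimes\JJ\in L^1(s,s+T_0;L^2)$, equation \eqref{wNS} extends to $\zz\in\Vs$ on this interval. We may thus test it with $\mathbb P_j\uu$ and let $j\to\infty$. This gives the first of the following identities. The second follows from $\partial_t\rho+\Div\JJ=0$:
\begin{align}
(\rho\vv,\uu)\Big|_s^t&=\int_s^t(\rho\partial_t\uu+(\JJ\cdot\nabla)\uu,\vv)-(2\nu D\vv,D\uu)+(\ff,\uu),\label{c1}\\
\tfrac12(\rho\uu,\uu)\Big|_s^t&=\int_s^t(\rho\partial_t\uu+(\JJ\cdot\nabla)\uu,\uu).\label{c2}
\end{align}
Let $\rr=\vv-\uu$. Form \eqref{KI}$-$\eqref{c1}$+$\eqref{c2}, and insert \eqref{frozen} tested with $\rr$. As $\JJ-(\rho\uu+\JJ_\rho)=\rho\rr$, what remains is
\[
\tfrac12(\rho\rr,\rr)(t)+\int_s^t(2\nu D\rr,D\rr)\le-\int_s^t(\rho(\rr\cdot\nabla)\uu,\rr)\le C\int_s^t\|\rr\|\,\|\St\uu\|\,\|\nabla\rr\|.
\]
The inequalities of Korn, Young and Gronwall give $\rr=\mathbf0$.

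\medskip\noindent\emph{Step 3: continuation.}
Suppose that $\vv\in X(s,T)$. By \eqref{wNS} and the mass balance, $\vv$ solves \eqref{frozen} on $(s,T)$, so it satisfies \eqref{ode}. Testing \eqref{frozen} with $\vv$ and using \eqref{c2} gives equality in \eqref{KI} on $[s,T]$. Hence $T$ is again a starting time, and Steps 1 and 2 extend the regularity beyond $T$. Now let $T^*$ be the supremum of all such $T$. Then \eqref{life} holds. If $T^*$ were finite and $y$ bounded, \eqref{ode} would give $\vv\in X(s,T^*)$, and the regularity would extend beyond $T^*$.
\end{proof}

\subsection{Existence}
Take any weak solution with the data of Theorem~\ref{thm:strong}; one exists by Theorem~\ref{thm:weak}. Apply Proposition~\ref{prop:NS} with $s=s_0=0$. By \eqref{EI}, \eqref{main} and \eqref{ell}, the norms in \eqref{gamma} are bounded in terms of the stated quantities. For $n=3$ we take $I=[0,T_0]$. For $n=2$, the right-hand side of \eqref{ode} is at most $C(y+\gamma)(1+y)$, and $y+\gamma\in L^1(0,\infty)$. By Gronwall's lemma $y$ is bounded. Hence $T^*=\infty$ and $\vv\in X(0,\infty)$, and we take $I=[0,\infty)$.

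The energy equality follows from Step 3 and \eqref{chain}. By \eqref{frozen}, the field
\[
\rho\partial_t\vv+(\JJ\cdot\nabla)\vv-\Div(2\nu D\vv)-\ff\in L^2(I;L^2)
\]
is a gradient. Moreover,
\[
\ff=-\Div(\nabla\pphi^T\nabla\pphi)+\nabla\big(\tfrac12|\nabla\pphi|^2+\Psi(\pphi)-\pphi\cdot\ww\big),
\]
and the function in the last bracket lies in $L^\infty(I;H^1)$. So \eqref{NS} holds with some $p\in L^2_{uloc}(I;H^1)$.\qed

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

In this section constants may depend on the solution, but not on time.

\subsection{Regularity and strict separation}
Part (1) is Theorem~\ref{thm:CH}, applied from an admissible time $s_0\in(0,\tau)$. In what follows we fix an admissible $s_0<1$, so that \eqref{gamma} holds.

Since $\ww\in L^2_{uloc}([1,\infty);H^2)$, each interval $[t,t+1]$ with $t\ge1$ contains an admissible time $s$ with $\|\ww(s)\|_\infty\le C$. By \eqref{ellinf} and (\textbf{E1}), all $\varphi_i(s)\ge2\delta$, with $\delta\in(0,\frac1{2N}]$ independent of $t$. As $\pphi$ is bounded in $H^2$ on $[1,\infty)$, Agmon's inequality gives
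\[
\|\pphi(t)-\pphi(s)\|_\infty^2\le C\|\pphi(t)-\pphi(s)\|_{H^1}\le C\Big(\int_t^\infty\gamma\Big)^{1/2}.
\]
For large $t$ the right-hand side is less than $\delta^2$. This proves part (2).

\subsection{Large time regularity of the velocity}
Let $C$ be the constant in \eqref{ode}. Since $y+\gamma\in L^1(1,\infty)$, there is a starting time $t_R\ge\max(1,t^*)$ with
\[
y(t_R)+2C\int_{t_R}^\infty(y+\gamma)<1.
\]
Apply Proposition~\ref{prop:NS} with $s=t_R$. As long as $y\le1$, the right-hand side of \eqref{ode} is at most $2C(y+\gamma)$. So $y$ never reaches $1$, and $T^*=\infty$. Integrating \eqref{ode} proves part (3). In particular, $\vv(t)\to\mathbf0$ in $\Hs$, and the energy equality holds on $[t_R,\infty)$.

\subsection{Convergence to equilibrium}
For $t\ge t_R$, separation and elliptic regularity show that $\pphi(t)$ is bounded in $H^3$. Hence the orbit is continuous and relatively compact in $H^2$. Choose admissible times $t_l\to\infty$ with $\nabla\ww(t_l)\to\mathbf0$ in $L^2$ and $\pphi(t_l)\to\pphi_\infty$ in $H^2$. Then $\pphi_\infty$ has components in $[\delta,1-\delta]$ and solves \eqref{stat}.

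\begin{lemma}[{\L}ojasiewicz--Simon inequality]
Assume \textup{(\textbf{E2})}. There are $\theta\in(0,\frac12]$ and $\sigma,C>0$ such that
\[
|E(\pphi)-E(\pphi_\infty)|^{1-\theta}\le C\|\nabla\ww\|
\]
for all admissible pairs with $\|\pphi-\pphi_\infty\|_{H^2}<\sigma$.
\end{lemma}

\begin{proof}
We use the reduction of \cite{Simon,Jendoubi}. Let $\mathbf X=H^2_{\mathbf n}\cap\mathbf H_0$. For small $\uu\in\mathbf X$ let $\mathcal E(\uu)=E(\pphi_\infty+\uu)$, and let $\mathcal G(\uu)$ be the projection onto $\mathbf H_0$ of $-\Delta(\pphi_\infty+\uu)+\Psip(\pphi_\infty+\uu)$. Both maps are analytic near $\mathbf0$, since $\mathbf X\hookrightarrow C(\overline\Omega)$. Moreover, $\mathcal E'(\uu)=(\mathcal G(\uu),\cdot)$ and $\mathcal G(\mathbf0)=\mathbf0$.

The operator $\mathcal G'(\mathbf0)$ is a bounded symmetric perturbation of $-\Delta$ on $\mathbf H_0$, so it is self-adjoint with compact resolvent. Let $Q$ be the orthogonal projector onto its finite-dimensional kernel. Then $\mathcal G'(\mathbf0)+Q\colon\mathbf X\to\mathbf H_0$ is invertible. Thus $\mathcal G+Q$ has an analytic local inverse $\Phi$. Let $\Gamma$ be the restriction of $\mathcal E\circ\Phi$ to the kernel.

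For small $\uu$ put $\widetilde\uu=\Phi(Q\uu)$. Since $\uu=\Phi(Q\uu+\mathcal G(\uu))$, we have $\|\uu-\widetilde\uu\|_{H^2}\le C\|\mathcal G(\uu)\|$. As $\mathcal G$ is Lipschitz near $\mathbf0$, we get $\|\mathcal G\|\le C\|\mathcal G(\uu)\|$ on the segment from $\uu$ to $\widetilde\uu$. Therefore
\[
|\mathcal E(\uu)-\Gamma(Q\uu)|\le C\|\mathcal G(\uu)\|^2,\qquad|\nabla\Gamma(Q\uu)|\le C\|\mathcal G(\widetilde\uu)\|\le C\|\mathcal G(\uu)\|.
\]
Lemma~\ref{loj}, applied to $\Gamma$, gives $|\mathcal E(\uu)-\mathcal E(\mathbf0)|^{1-\theta}\le C\|\mathcal G(\uu)\|$. For $\uu=\pphi-\pphi_\infty$ we have $\mathcal G(\uu)=\ww-\overline\ww$, and Poincar\'e's inequality concludes the proof.
\end{proof}

Let $\mathcal H(t)=E_{tot}(t)-E(\pphi_\infty)$ and $\Lambda=\|\nabla\vv\|+\|\nabla\ww\|$. On $[t_R,\infty)$ we have $-\mathcal H'\ge c\Lambda^2$, and $\mathcal H(t_l)\to0$. So $\mathcal H$ decreases to $0$. While $\|\pphi(t)-\pphi_\infty\|_{H^2}<\sigma$, the lemma and the boundedness of $\|\vv\|$ give $\mathcal H^{1-\theta}\le C\Lambda$. Together with \eqref{wCH}, this implies
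\[
\|\partial_t\pphi\|_{(H^1)'}\le C\Lambda\le-C(\mathcal H^\theta)'.
\]
This remains true if $\mathcal H$ reaches $0$, since $\Lambda=0$ from then on.

For large $l$, let $T_l\in(t_l,\infty]$ be the first time after $t_l$ at which $\|\pphi-\pphi_\infty\|_{H^2}=\sigma$. Integration gives
\[
\sup_{t_l\le t<T_l}\|\pphi(t)-\pphi_\infty\|_{(H^1)'}\le\|\pphi(t_l)-\pphi_\infty\|_{(H^1)'}+C\mathcal H(t_l)^\theta\longrightarrow0\qquad(l\to\infty).
\]
By the relative compactness of the orbit, the same supremum taken in the $H^2$ norm also tends to $0$. Hence $T_l=\infty$ for large $l$, and $\pphi(t)\to\pphi_\infty$ in $H^2$. This proves part (4).\qed

\section{Appendix}

Besides linear elliptic and Stokes regularity, standard embedding and compactness theorems, and the analytic inverse function theorem in Banach spaces, we have used two classical results.

\begin{lemma}[{\cite[Lemme 3.3]{Brezis}}]\label{brezis}
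Let $H$ be a Hilbert space, and let $\mathcal F\colon H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. Let $u\in H^1(0,T;H)$ and $g\in L^2(0,T;H)$ satisfy $g(t)\in\partial\mathcal F(u(t))$ almost everywhere. Then $\mathcal F\circ u$ is absolutely continuous on $[0,T]$, with derivative $(g,u')_H$.
\end{lemma}

\begin{lemma}[\cite{Loj}]\label{loj}
If $\Gamma$ is real analytic near $0\in\R^d$, there are $\theta\in(0,\frac12]$ and $C>0$ such that $|\Gamma(x)-\Gamma(0)|^{1-\theta}\le C|\nabla\Gamma(x)|$ near $0$.
\end{lemma}

\end{document}
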